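\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\nw}{\vartriangleleft}
\newcommand{\mx}{\mathsf{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[Multiplicity-free Demazure and Kostant--Kumar modules]{Multiplicity-free Demazure and Kostant--Kumar modules for $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
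\pagestyle{plain}

\begin{abstract}
For every highest weight and every Levi subgroup of $GL_n$, we determine the Demazure modules that decompose without multiplicity. This solves a problem of R.~Hodges and A.~Yong. We deduce it from a classification, by four forbidden minors, of the multiplicity-free Kostant--Kumar submodules of tensor products.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History and motivation}
The theory of multiplicity-free representations, surveyed by R.~Howe \cite{Howe}, contains two kinds of classification problem. The first asks when a projective variety is \emph{spherical}, that is, when the sections of all powers of an ample line bundle are multiplicity-free \cite{VK}. The second asks about a single representation. An answer to the second determines an answer to the first, but not conversely, since many multiplicity-free representations live on varieties that are far from spherical. For tensor products of $GL_n$-modules, the first problem was solved by P.~Magyar--J.~Weyman--A.~Zelevinsky \cite{MWZ} and the second by J.~Stembridge \cite{Stem1}.

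R.~Hodges--A.~Yong \cite{HY1} posed both problems for the action of a Levi subgroup $L$ on a Schubert variety. The representations in question are the \emph{Demazure modules} $V_\lambda^w$. The first problem is now well understood. Y.~Gao--R.~Hodges--A.~Yong \cite{GHY1,GHY2} and M.~Can--P.~Saha \cite{CS} solved it in complete flag varieties. R.~Hodges--V.~Lakshmibai \cite{HL} treated Grassmannians, and J.~Min \cite{Min} recently treated all partial flag varieties of $GL_n$.

The second problem appears in \cite[Section~4]{HY1} as that of characterizing the \emph{split multiplicity-free key polynomials}. In other words: for which triples $(\lambda,w,L)$ in $GL_n$ is $V_\lambda^w$ a multiplicity-free $L$-module? Answers are known when one of the three parameters is extreme: when $w$ is the longest element \cite{Stem2}, when $L$ is a torus \cite{HY2}, and when $\lambda$ is regular \cite{Min}.

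We solve this problem in full. In fact we treat a larger and more symmetric family, the \emph{Kostant--Kumar modules}. These submodules of a tensor product arose in S.~Kumar's proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture \cite{Kumar}; see \cite{KRV,GRV} for recent work. They include all tensor products of two irreducible modules, and the Levi branching of Demazure modules is a limiting case.

\subsection{Background}
Let $G=GL_n(\CC)$ and let $\mathfrak g$ be its Lie algebra. For any $\gamma\in\ZZ^n$, let $V_\gamma$ be the irreducible $G$-module with extremal weight $\gamma$, and let $v_\gamma\in V_\gamma$ be a nonzero vector of that weight. For $\lambda,\mu$ dominant and $w\in S_n$, the Demazure module and the Kostant--Kumar module are
\[V_\lambda^w:=U(\mathfrak b)\,v_{w\lambda},\qquad K(\mu,w,\lambda):=U(\mathfrak g)\,(v_\mu\otimes v_{w\lambda})\subseteq V_\mu\otimes V_\lambda,\]
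where $\mathfrak b$ consists of the upper triangular matrices. If $w$ is the longest element, then $K(\mu,w,\lambda)=V_\mu\otimes V_\lambda$.

We encode the data in the plane. A \emph{configuration} is a multiset $\C$ of $n$ points $(p_i,q_i)\in\ZZ^2$. Set
\[K(\C):=U(\mathfrak g)\,(v_{-p}\otimes v_q).\]
This does not depend on the numbering of the points. Taking $p=-\mu$ and $q=w\lambda$ gives $K(\mu,w,\lambda)$.

The graph $\Gamma(\C)$ has the distinct points $x=(p_x,q_x)$ of $\C$ as its vertices. Write $x\prec y$ if $p_x<p_y$ and $q_x<q_y$, and in that case join $x$ and $y$ by an edge. Write $x\nw y$ if $x\neq y$, $p_x\le p_y$ and $q_x\ge q_y$. Two distinct vertices are nonadjacent exactly when they are comparable under $\nw$. We use the following terms.
\begin{itemize}
\item The multiplicity of $x$ in $\C$ is $m_x$. The vertex $x$ is \emph{heavy} if $m_x\ge2$, and \emph{light} otherwise.
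\item A set of points is \emph{$k$-thin} if it lies in a horizontal or vertical strip of width $k$.
\item An edge is \emph{short} if it is $1$-thin, and \emph{long} otherwise.
\item Two vertices are \emph{twins} if their Euclidean distance is $1$.
\end{itemize}

\subsection{The main result}
We give two criteria. The first can be read directly from $\Gamma(\C)$.

\begin{definition}\label{def:adm}
A configuration is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] There is no triangle.
\item[(A2)] Every $4$-cycle is $1$-thin.
\item[(A3)] If $y_1\nw y_2\nw y_3$ are neighbors of a heavy vertex $x$, then $xy_2$ is short.
\item[(A4)] If $xy,xy'$ are distinct long edges, $m_x\ge3$, and $y,y'$ are heavy, then $y,y'$ are twins or $\{x,y,y'\}$ is $2$-thin.
\item[(A5)] If $y',x,y,x'$ is an induced path, $xy$ is long, and $x,y$ are heavy, then $x'$ and $y'$ lie on a horizontal or vertical line. Moreover, $x,x'$ are twins, or $y,y'$ are twins, or the path is $2$-thin.
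\end{enumerate}
\end{definition}

\begin{definition}
A \emph{minor} of $\C$ is a configuration obtained by a sequence of the following operations.
\begin{itemize}
\item \emph{Deletion:} remove one point.
\item \emph{Contraction:} apply to one of the two coordinates a map $f:\ZZ\to\ZZ$ with $f(k+1)-f(k)\in\{0,1\}$ for all $k$.
\item \emph{Swap:} for $x\prec y$, replace one copy of each by $(p_x,q_y)$ and $(p_y,q_x)$.
\item \emph{Symmetry:} apply the reflection $(p,q)\mapsto(q,p)$ or the negation $(p,q)\mapsto(-p,-q)$.
\end{itemize}
\end{definition}

With exponents denoting multiplicities, let
\begin{align*}
\F_1&=\{(0,0),(1,1),(2,2)\},& \F_2&=\{(0,0),(1,0),(2,2),(3,2)\},\\
\F_3&=\{(0,0)^2,(2,2),(2,3),(3,2)\},& \F_4&=\{(0,0)^2,(0,2),(3,2),(3,4)^2\}.
\end{align*}

\begin{theorem}\label{thm:main}
The following are equivalent for a configuration $\C$.
\begin{enumerate}
\item[(a)] $K(\C)$ is multiplicity-free.
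\item[(b)] None of $\F_1,\F_2,\F_3,\F_4$ is a minor of $\C$.
\item[(c)] $\C$ is admissible.
\end{enumerate}
\end{theorem}

Now let $L=GL_{n_1}\times\cdots\times GL_{n_r}\subseteq G$ be a block diagonal Levi subgroup, and let $b(i)\in\{1,\dots,r\}$ be the block containing $i$. If $\alpha=w\lambda$ is weakly increasing on each block, then $V_\lambda^w$ is an $L$-module. Put
\[\C(\alpha,L):=\{(3b(i),\alpha_i):1\le i\le n\}.\]

\begin{theorem}\label{thm:demazure}
The Demazure module $V_\lambda^w$ is a multiplicity-free $L$-module if and only if $\C(w\lambda,L)$ is admissible.
\end{theorem}

These theorems contain, as special cases, the $GL_n$ classifications of \cite{Stem1,Stem2,HY2,HL,GHY1,Min}. Our proofs do not use those classifications. Unlike the theorem of \cite{GHY2,CS}, ours concern $GL_n$ only, and we do not settle the other Lie types.

Three ideas come from earlier work. Reducing to a few minimal examples by decreasing the highest weights is the strategy of J.~Stembridge \cite{Stem1,Stem2}. To delete points we use determinantal invariants, as in H.~Derksen--J.~Weyman \cite{DW} and P.~Belkale \cite{Belkale}. Our upper bound uses a PBW degeneration, in the spirit of E.~Feigin--G.~Fourier--P.~Littelmann \cite{FFL}. We choose the parabolic subalgebra for this degeneration according to $\C$, so that the short edges are replaced by exterior powers.

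\subsection{Organization}
Section~\ref{sec:ex} contains examples. Section~\ref{sec:minors} studies minors, and Section~\ref{sec:adm} describes the structure of admissible configurations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:dem} derives Theorem~\ref{thm:demazure} and its consequences for spherical Schubert varieties.

\section{Examples of Theorems~\ref{thm:main} and~\ref{thm:demazure}}\label{sec:ex}

\begin{ex}[Products of Schur functions]
Let $a>0$ and $c>b>0$. Suppose the vertices of $\C$ are $x=(0,0)$, $x'=(0,b)$, $y'=(a,b)$ and $y=(a,c)$. Up to a twist, $K(\C)$ is the full tensor product of a module indexed by a rectangle and one indexed by a fat hook. The graph is the path $y',x,y,x'$. It is admissible exactly when
\[m_x=1,\quad\text{or}\quad m_y=1,\quad\text{or}\quad a\le2,\quad\text{or}\quad b=1,\quad\text{or}\quad c-b=1.\]
These are among the cases of \cite{Stem1} involving thin rectangles and near-rectangles.
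\end{ex}

\begin{ex}[Key polynomials]
If $L$ is the torus, all vertices are light, so only (A1) and (A2) matter. The first forbids a strictly increasing subsequence of $\alpha$ of length three. The second forbids $i<j<k<l$ with $\alpha_j\le\alpha_i<\alpha_l\le\alpha_k$ and $\alpha_k-\alpha_j\ge2$. This is the theorem of \cite{HY2}, where the forbidden patterns are listed as
\[(0,1,2),\quad(0,0,2,2),\quad(0,0,2,1),\quad(1,0,3,2),\quad(1,0,2,2).\]
\end{ex}

\begin{ex}[A nonspherical family]
Let $L=GL_2\times GL_1^3$ and $\alpha=(0,0,a,b,1)$ with $a\ge b\ge1$. The heavy vertex $(3,0)$ has neighbors $(6,a)\nw(9,b)\nw(12,1)$, and there are no other edges. By (A3), the Demazure module is multiplicity-free exactly when $b=1$, however large $a$ is. The corresponding Schubert variety is never $L$-spherical, by Corollary~\ref{cor:sph}.
\end{ex}

\begin{ex}[A proper submodule]
The configuration $\{(0,0)^2,(1,2),(1,1),(2,1)\}$ is admissible. It gives a multiplicity-free submodule of $V_{(2,2,1,1,0)}\otimes V_{(2,1,1,0,0)}$, up to a twist. The full product corresponds to $\{(0,0)^2,(1,1)^2,(2,2)\}$. This contains a triangle, so the full product has multiplicity.
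\end{ex}

\section{Minors}\label{sec:minors}

The goal of this section is to show that multiplicities cannot increase on passing to a minor, and to find a forbidden minor in each inadmissible configuration.

Let $c_\nu(\C)$ be the multiplicity of $V_\nu$ in $K(\C)$, and let $\mx(\C):=\max_\nu c_\nu(\C)$. Translating $\C$ twists $K(\C)$ by a power of $\det$, so it does not change $\mx(\C)$. For $i\ne j$, the matrix unit $E_{ij}$ kills $v_\gamma$ if $\gamma_i\ge\gamma_j$. Otherwise $E_{ij}^{\gamma_j-\gamma_i}v_\gamma$ is the extremal vector whose weight has $\gamma_i$ and $\gamma_j$ exchanged.

We will use \emph{skew Howe duality} \cite[\S4.1]{Howe}: as a $GL_n\times GL_k$-module,
\begin{equation}\label{eq:howe}
\textstyle\bigwedge(\CC^n\otimes\CC^k)=\bigoplus_\pi V_\pi\boxtimes W_{\pi^t}.
\end{equation}
Here $\pi$ runs over the partitions in the $n\times k$ rectangle, and $W_{\pi^t}$ is the irreducible $GL_k$-module indexed by the transpose. Let $(e_i)$ and $(f_j)$ be the standard bases. For $\gamma\in\{0,\dots,k\}^n$, the vector
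\begin{equation}\label{eq:wedge}
\textstyle\bigwedge_{i=1}^n\bigwedge_{j=1}^{\gamma_i}(e_i\otimes f_j)
\end{equation}
generates a copy of $V_\gamma$ under $GL_n$, and can be taken as $v_\gamma$.

\begin{lemma}\label{lem:delete}
If $\C'$ is obtained from $\C$ by a deletion, then $\mx(\C')\le\mx(\C)$.
\end{lemma}
\begin{proof}
Say the $n$th point is deleted. After a translation, $\alpha:=-p$ and $\beta:=q$ have nonnegative entries. Let $V_{\nu'}$ occur in $K(\C')$, and put $\nu:=(\nu',\alpha_n+\beta_n)$. Choose $k$ larger than all entries of $\alpha,\beta,\nu$, and put $\gamma_i:=k-\nu_i$. Then $V_\gamma\cong V_\nu^*\otimes\det^k$.

A homomorphism $K(\C)\to V_\nu$ extends to $V_\alpha\otimes V_\beta$, and it is determined by its value on $v_\alpha\otimes v_\beta$. Hence $c_\nu(\C)$ is the dimension of the space of functions
\begin{equation}\label{eq:functions}
g\mapsto\phi(v_\alpha\otimes v_\beta\otimes gv_\gamma),\qquad \phi\in\Hom_G(V_\alpha\otimes V_\beta\otimes V_\gamma,{\det}^k).
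\end{equation}

Let $Q=\CC^k$. By \eqref{eq:wedge}, $V_\alpha\otimes V_\beta\otimes V_\gamma$ is a direct summand of the $G$-module $\bigwedge^{nk}(\CC^n\otimes Q^{\oplus3})$. By \eqref{eq:howe}, the $G$-maps from the latter to $\det^k$ form an irreducible $GL(Q^{\oplus3})$-module. Each linear map $h=(h_1,h_2,h_3):Q^{\oplus3}\to Q$ induces such a $G$-map, with values in $\bigwedge^{nk}(\CC^n\otimes Q)=\det^k$. The induced maps span a nonzero submodule, hence everything. Therefore the space \eqref{eq:functions} is spanned by the determinants
\[D_h(g):=\bigwedge_{i,\ j\le\alpha_i}(e_i\otimes h_1f_j)\ \wedge\bigwedge_{i,\ j\le\beta_i}(e_i\otimes h_2f_j)\ \wedge\bigwedge_{i,\ j\le\gamma_i}(ge_i\otimes h_3f_j).\]
Since $D_h$ is polynomial in $h$, it suffices to let $h$ range over any dense set.

The same holds for $\C'$ and $\nu'$, with functions $D'_h$ on $GL_{n-1}$. For $g\in GL_{n-1}$ the determinant factors as $D_h(g)=\pm\delta(h)D'_h(g)$, where
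\[\delta(h)=\bigwedge_{j\le\alpha_n}h_1f_j\wedge\bigwedge_{j\le\beta_n}h_2f_j\wedge\bigwedge_{j\le\gamma_n}h_3f_j.\]
As $\alpha_n+\beta_n+\gamma_n=k$, we have $\delta(h)\ne0$ for generic $h$. So restriction to $GL_{n-1}$ maps the space \eqref{eq:functions} for $\C$ onto that for $\C'$. Thus $c_\nu(\C)\ge c_{\nu'}(\C')$.
\end{proof}

\begin{proposition}\label{prop:minor}
If $\C'$ is a minor of $\C$, then $\mx(\C')\le\mx(\C)$.
\end{proposition}
\begin{proof}
Deletion is Lemma~\ref{lem:delete}. Negation twists $K(\C)$ by $g\mapsto(g^t)^{-1}$, and $(p,q)\mapsto(-q,-p)$ exchanges the two tensor factors. So symmetries preserve $\mx$. If $p_i<p_j$ and $q_i<q_j$, then $E_{ij}v_{-p}=0$. Hence $E_{ij}^{q_j-q_i}(v_{-p}\otimes v_q)$ generates the module of the swapped configuration, which is therefore a submodule of $K(\C)$.

Finally, let $\C'$ have coordinates $p'=f(p)$ and $q$, and put $p'':=p-p'$. Both $p'_i$ and $p''_i$ are weakly increasing functions of $p_i$. So $V_{-p}$ embeds in $V_{-p'}\otimes V_{-p''}$, with $v_{-p}=v_{-p'}\otimes v_{-p''}$. Identify $K(\C)^*$ with the space of functions $g\mapsto\langle\xi,g(v_{-p}\otimes v_q)\rangle$ on $G$, and do likewise for $K(\C')^*$ and $V_{-p''}^*$. Then
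\[K(\C')^*\cdot V_{-p''}^*\subseteq K(\C)^*\quad\text{in }\CC[G].\]
Since $\CC[G]$ is a domain, multiplication by a highest weight vector of $V_{-p''}^*$ is injective. It takes highest weight vectors to highest weight vectors, shifting all weights equally.
\end{proof}

\begin{lemma}\label{lem:four}
$\mx(\F_i)\ge2$ for $i=1,2,3,4$.
\end{lemma}
\begin{proof}
For $i=1,2,4$, the points can be numbered with both $p$ and $q$ weakly increasing. So $K(\F_i)$ is a full tensor product, and it suffices to check that
\[c^{321}_{21,\,21}=2,\qquad c^{4321}_{321,\,22}=2,\qquad c^{654321}_{333,\,4422}=2,\]
where $c^\nu_{\mu\lambda}$ is the Littlewood--Richardson coefficient. In terms of Schur functions, these follow from $s_{321/21}=s_1^3$, from $s_{4321/321}=s_1^4$, and from $s_{654321/333}=s_{321}^2$ together with $s_{4422/321}=s_{21}^2$.

After a twist, $K(\F_3)$ is generated by $v_\mu\otimes v_q$, where $\mu=(3,3,1,1,0)$ and $q=(0,0,2,3,2)$. By the Borel--Weil theorem, $(V_\mu\otimes V_q)^*$ is the space of sections of a line bundle on the variety of pairs of flags
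\[E^2\subset E^4\subset\CC^5,\qquad F^1\subset F^3\subset\CC^5.\]
The orbit of $[v_\mu\otimes v_q]$ consists of the pairs with $F^1\subset E^4$ and $E^2\cap F^3=0$. Its closure is the divisor $\{F^1\subset E^4\}$. This is the reduced zero scheme of the pairing $\bigwedge^4E^4\otimes F^1\to\det$. The sections that annihilate $K(\F_3)$ are therefore the multiples of this pairing, and so
\[(V_\mu\otimes V_q)/K(\F_3)\cong V_{(2,2,0,0,0)}\otimes V_{(2,2,2,0,0)}\otimes\det.\]
Now $s_{54321/3311}=s_{21}^2s_1$ and $s_{4321/222}=s_{21}s_1$. Hence the multiplicity of $V_{(5,4,3,2,1)}$ in $K(\F_3)$ is
\[c^{54321}_{3311,\,322}-c^{4321}_{222,\,22}=3-1=2.\qedhere\]
\end{proof}

If $\Gamma(\C)$ has no triangle, then there is no chain $x\prec y\prec z$. So each nonisolated vertex is either \emph{low} (all its neighbors are larger under $\prec$) or \emph{high} (all are smaller). The low vertices are totally ordered by $\nw$, and so are the high ones.

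\begin{proposition}\label{prop:findminor}
If $\C$ is not admissible, then some $\F_i$ is a minor of $\C$.
\end{proposition}
\begin{proof}
We delete all points not involved in the violation. A triangle contracts to $\F_1$, so in the remaining cases we assume there is none. Three auxiliary configurations will be used:
\begin{gather*}
\E_1=\{(0,0),(1,0),(2,1),(2,2)\},\\
\E_2=\{(0,0)^2,(1,2),(2,2),(3,2)\},\qquad \E_3=\{(0,0)^2,(1,2),(2,2),(2,1)\}.
\end{gather*}
Swapping $(1,0)$ and $(2,1)$ in $\E_1$, and deleting $(2,0)$, gives $\F_1$. Swapping $(0,0)$ and $(1,2)$, and deleting $(0,2)$, takes $\E_2$ to $\F_2$ and $\E_3$ to $\E_1$.

\smallskip\noindent\emph{(A2) fails.} We have $x_1,x_2\prec y_1,y_2$. After a reflection, $p_{x_1}\ne p_{x_2}$. If $q_{y_1}\ne q_{y_2}$, the cycle contracts to $\E_1$. Otherwise $p_{y_1}\ne p_{y_2}$. If now $q_{x_1}\ne q_{x_2}$, the cycle contracts to the reflection of $\E_1$. If not, the cycle lies on two horizontal lines at distance at least $2$, and it contracts to $\F_2$.

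\smallskip\noindent\emph{(A3) fails.} After a negation, $x$ is low. Contract $x$ to $(0,0)$ and $y_2$ to $(2,2)$. We can simultaneously send $y_1$ to $(1,2)$ if $p_{y_1}<p_{y_2}$, and to $(2,3)$ otherwise. Likewise we send $y_3$ to $(2,1)$ if $q_{y_3}<q_{y_2}$, and to $(3,2)$ otherwise. The result is $\E_3$, $\E_2$, the reflection of $\E_2$, or $\F_3$.

\smallskip\noindent\emph{(A5) fails.} We may assume $x\prec y$. Since $x'\not\prec y'$, after a reflection $q_{y'}\le q_{x'}$. As $x,x'$ are nonadjacent, and so are $y,y'$, it follows that
\begin{equation}\label{eq:path}
q_x<q_{y'}\le q_{x'}<q_y,\qquad p_{x'}\le p_x<p_y\le p_{y'}.
\end{equation}
Swapping $x$ and $y'$ creates the point $z=(p_x,q_{y'})$ and leaves a copy of $x$. If
\begin{equation}\label{eq:z}
z\ne x'\quad\text{and}\quad q_y-q_{y'}\ge2,
\end{equation}
then $x'\nw z\nw x$ are neighbors of $y$ and $zy$ is long. So (A3) fails, and we are done. This covers the case $q_{y'}<q_{x'}$.

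Suppose $q_{y'}=q_{x'}$. Then neither $x,x'$ nor $y,y'$ are twins, and the path is not $2$-thin. In particular $q_y-q_x\ge3$. Negation exchanges the roles of $(x,x')$ and $(y,y')$, so we may assume $q_y-q_{y'}\ge2$. By \eqref{eq:z} we may then assume $p_{x'}=p_x$. Since $x,x'$ are not twins, $q_{x'}-q_x\ge2$. By the negated form of \eqref{eq:z} we may also assume $p_{y'}=p_y$. Since the path is not $2$-thin, $p_y-p_x\ge3$. The path now contracts to $\F_4$.

\smallskip\noindent\emph{(A4) fails.} After symmetries and renaming, $x$ is low and $q_y>q_{y'}$. Swap $x$ and $y'$, creating $x'=(p_x,q_{y'})$. The vertices $x,y$ remain heavy, a copy of $y'$ remains, and $y',x,y,x'$ is an induced path. Since $xy'$ is long, $x,x'$ are not twins. By assumption $y,y'$ are not twins and the path is not $2$-thin. Hence (A5) fails.
\end{proof}

\section{Admissible configurations}\label{sec:adm}

We first dispose of some special configurations, and then describe the rest.

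\subsection{Reductions}
Let $L\subseteq G$ be block diagonal, with $\mathfrak g=\fu^-\oplus\mathfrak l\oplus\fu$. Passing to $\fu^-$-coinvariants takes the irreducible $G$-module of highest weight $\nu$ to the irreducible $L$-module of highest weight $\nu$. This gives:

\begin{lemma}\label{lem:coinv}
Let $K$ be a $G$-module and $S\subseteq K$ an $L$-submodule with $K=U(\fu^-)S$. If $S$ is multiplicity-free, so is $K$.
\end{lemma}

\begin{lemma}\label{lem:twocol}
Let $\pi\in\{0,1,2\}^n$. The multiplicity of $V_{\pi^1}\boxtimes\cdots\boxtimes V_{\pi^r}$ in the restriction of $V_\pi$ to $L$ is at most one, provided that at most three of $\pi,\pi^1,\dots,\pi^r$ have an entry equal to $1$.
\end{lemma}
\begin{proof}
Take all weights dominant. By \eqref{eq:howe} with $k=2$, this multiplicity is that of $W_{\pi^t}$ in the $GL_2$-module $\bigotimes_iW_{(\pi^i)^t}$. If a weight has no entry $1$, the corresponding $GL_2$-module is one-dimensional. Now apply the Clebsch--Gordan rule.
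\end{proof}

Call $\C$ \emph{flat} if one coordinate takes its values in a set $\{c,c+2\}$ and the other takes at most three values.

\begin{lemma}\label{lem:easy}
$K(\C)$ is multiplicity-free if \textup{(i)} $\C$ is flat, or \textup{(ii)} $K(\C')$ is multiplicity-free for each connected component $\C'$ of $\C$.
\end{lemma}
\begin{proof}
(i) We may assume $-p\in\{0,2\}^n$ and that $q$ is dominant. Let $L$ be the stabilizer of $q$; it has at most three blocks. We have $V_{-p}\otimes V_q=U(\fu^-)(V_{-p}\otimes v_q)$. Apply Lemmas~\ref{lem:twocol} and~\ref{lem:coinv}.

(ii) Suppose $xy$ is an edge and $z$ lies in another component. Since $\nw$ is transitive, either $z\nw x,y$ or $x,y\nw z$. So the components are totally ordered by $\nw$. Number the points accordingly, and let $L$ have one block for each component. Then $\fu$ kills $v=v_{-p}\otimes v_q$. Apply Lemma~\ref{lem:coinv} to $U(\mathfrak l)v$, which is the external product of the modules $K(\C')$.
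\end{proof}

For an edge, let $\Delta p$ and $\Delta q$ be the absolute differences of the coordinates of its ends. A \emph{leaf} is a vertex with exactly one neighbor.

\begin{lemma}\label{lem:heavy}
Let $\C$ be admissible, and let $x$ be a heavy vertex on a long edge. Then one of the following holds.
\begin{enumerate}
\item[(i)] There are exactly two edges at $x$, and both are long.
\item[(ii)] There is exactly one long edge at $x$. The other edges at $x$ all satisfy $\Delta q=1<\Delta p$, or all satisfy $\Delta p=1<\Delta q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say $x$ is low, with neighbors $y_1\nw\cdots\nw y_r$. Along this list $\Delta p$ weakly increases and $\Delta q$ weakly decreases. So the long edges form an interval. The earlier edges have $\Delta p=1<\Delta q$, and the later ones have $\Delta q=1<\Delta p$. By (A3), only $xy_1$ and $xy_r$ can be long.
\end{proof}

\begin{lemma}\label{lem:twins}
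Let $\C$ be admissible. Suppose a heavy vertex $x$ is joined by long edges to twins $y,y'$. Then $\C$ is a minor of an admissible configuration with fewer long edges.
\end{lemma}
\begin{proof}
After symmetries and a translation, $x=(0,0)$, $y=(a,b+1)$ and $y'=(a,b)$, with $a,b\ge2$. By Lemma~\ref{lem:heavy}, $x$ has no other neighbor. Every neighbor of $y'$ is a neighbor of $y$, and by (A2) no $4$-cycle contains a long edge. So $y'$ is a leaf. Consequently each neighbor $u\ne x$ of $y$ has $q_u=b$, and so $u\nw x$.

Let $t=m_{y'}$ and $z=(0,b)$. Form $\C^+$ by removing all copies of $y'$, and adding $t$ copies of $y$ and $t$ copies of $z$. Swapping $z$ with $y$ a total of $t$ times, and deleting the $t$ new points $(0,b+1)$, returns $\C$.

If $z\prec u$ then $x\prec u$. If $u\prec z$ then $u\prec y'$ and $u\ne x$. Hence in $\C^+$ the vertex $z$ is a leaf, attached to $y$ by a short edge. The vertex $x$ is also a leaf of $\C^+$. So $\C^+$ has one long edge fewer than $\C$, and it has no new cycles.

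The only long edge at $y$ is $xy$, and the leaf $x$ is the last neighbor of $y$ under $\nw$. Therefore $y$ cannot be the center of a violation of (A3), a vertex of a path as in (A4), or an inner vertex of a path as in (A5). But any violation that uses $z$, or uses the increased multiplicity of $y$, has $y$ in one of these roles. So $\C^+$ is admissible.
\end{proof}

\subsection{Pieces and clusters}
Call $\C$ \emph{reduced} if it is admissible, connected and not flat, and no heavy vertex is joined by long edges to a pair of twins.

\begin{lemma}\label{lem:pieces}
Let $\C$ be reduced. The long edges having a heavy end can be partitioned into \emph{pieces}, no two of which share a heavy vertex, of the following three types.
\begin{enumerate}
\item[(I)] One edge, at least one end of which is light or a leaf.
\item[(II)] One edge $xy$ with both ends heavy and neither a leaf. Up to reflection, $xy$ has $\Delta q=2$, and all other edges at $x$ or $y$ have $\Delta q=1<\Delta p$.
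\item[(III)] Two edges $xy,xy'$, where $x$ is heavy and has no other edge. Each of $y,y'$ is light or a leaf. Either $m_x=2$ or one of $y,y'$ is light.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\prec y$ be a long edge whose ends are heavy and are not leaves. Extend it to a path $y',x,y,x'$, which is induced by (A1) and (A2). After a reflection we have \eqref{eq:path}, and $q_{x'}=q_{y'}$ by (A5). If $q_y-q_x=2$, then $xy$ is of type (II) by Lemma~\ref{lem:heavy}.

Suppose instead that $q_y-q_x\ge3$. After a negation, $q_{y'}-q_x\ge2$. Then $x,x'$ are not twins. Also $xy'$ is long, so $y,y'$ are not twins because $\C$ is reduced. By (A5),
\[p_{x'}=p_x,\qquad p_{y'}=p_y=p_x+2.\]
As $y,y'$ are not twins, $x'y$ is long. By Lemma~\ref{lem:heavy}, $x$ and $y$ have no neighbors outside the path. Every neighbor of $x'$ is a neighbor of $x$, and every neighbor of $y'$ is a neighbor of $y$. So the path is all of $\Gamma(\C)$ and $\C$ is flat, a contradiction.

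Now let $x$ be heavy with two long edges $xy,xy'$. These are its only edges, and neither is of type (II). By the above, each of $y,y'$ is light or a leaf. If $m_x\ge3$ and $y,y'$ were both heavy, then $x,y,y'$ would be the only vertices. They would form a $2$-thin set by (A4), so $\C$ would be flat. Hence these two edges form a piece of type (III).

Every remaining long edge with a heavy end is of type (I). A heavy vertex outside the centers of the pieces of type (III) lies on at most one long edge. So no two pieces share a heavy vertex.
\end{proof}

\begin{lemma}\label{lem:cycles}
If $\Gamma(\C)$ has no triangle, then every cycle is a signed sum of $4$-cycles.
\end{lemma}
\begin{proof}
Take a cycle of length greater than $4$. Let $x$ be its first low vertex under $\nw$, and let $y\nw y'$ be the neighbors of $x$ on the cycle. Let $x'$ be the other neighbor of $y$ on the cycle. Then $p_{x'}<p_y\le p_{y'}$ and $q_{x'}\le q_x<q_{y'}$. So $x'y'$ is a chord, and we conclude by induction on the length.
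\end{proof}

Let $\C$ be reduced. We choose a total order $<$ on its vertices, along which $q_x-p_x$ weakly decreases. Then $x\nw y$ implies $x<y$. Call an edge $x\prec y$ \emph{forward} if $x<y$, and \emph{backward} otherwise. An edge with $\Delta p>\Delta q$ is forward, and one with $\Delta p<\Delta q$ is backward.

Vertices with the same value of $q-p$ are adjacent, so by (A1) at most two share a value. We may therefore orient the edges with $\Delta p=\Delta q$ independently of one another. We do so subject to two rules.
\begin{itemize}
\item An edge with $\Delta p=\Delta q=1$ is backward if and only if it lies on a $4$-cycle contained in a vertical strip of width $1$.
\item An edge of type (II) has the same direction as the other edges at its ends.
\end{itemize}
The second rule holds automatically when $\Delta p\ne\Delta q$.

A short forward edge has $\Delta q=1$, and a short backward edge has $\Delta p=1$. A \emph{cluster} is the set of all short forward edges between two given consecutive horizontal lines, or of all short backward edges between two given consecutive vertical lines. The clusters partition the short edges, and each vertex meets at most two clusters. By Lemma~\ref{lem:heavy}, a heavy vertex on a long edge meets at most one.

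\begin{lemma}\label{lem:cluster}
Every $4$-cycle is contained in a cluster.
\end{lemma}
\begin{proof}
By (A2) the cycle lies in a strip of width $1$. If the strip is vertical, all four edges are backward. If it is horizontal, all four are forward, unless some edge $x=(c,d)\prec y=(c+1,d+1)$ also lies on a $4$-cycle in a vertical strip of width $1$.

In that case the first cycle has a vertex $x'=(c',d)$ with $c'<c$, and the second has a vertex $y'=(c+1,d')$ with $d'>d+1$. Then $x,x'\prec y,y'$ is a $4$-cycle that is not $1$-thin, contrary to (A2).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The remaining ingredient is the following.

\begin{proposition}\label{prop:reduced}
If $\C$ is reduced, then $K(\C)$ is multiplicity-free.
\end{proposition}
\begin{proof}
Number the points according to the order $<$ just chosen. For a vertex $x$, let $U_x\subseteq\CC^n$ be spanned by the $e_i$ with $(p_i,q_i)=x$. Put
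\[M:=\prod_xGL(U_x),\qquad \fu:=\bigoplus_{x<y}\Hom(U_y,U_x),\qquad v:=v_{-p}\otimes v_q.\]
The group $M$ scales $v$ by a character, which we suppress from now on. We have $K(\C)=U(\fu^-)U(\fu)v$. By Lemma~\ref{lem:coinv}, it suffices to show that $U(\fu)v$ is a multiplicity-free $M$-module.

\smallskip\noindent\emph{Step 1: a commutative algebra.}
Filter $U(\fu)v$ by PBW degree, and let $A$ be the associated graded space. It is isomorphic to $U(\fu)v$ as an $M$-module, and it is a quotient algebra of $\Sym(\fu)$. If $x<y$ are nonadjacent, then $x\nw y$, so $\Hom(U_y,U_x)$ kills $v$. Thus $A$ is generated by the spaces
\[N_e:=\Hom(U_y,U_x),\qquad e=xy\text{ an edge with }x<y.\]
We will use the following observation.
\begin{itemize}
\item[$(*)$] If a homogeneous polynomial in mutually commuting elements of $\fu$ kills $v$, then it is zero in $A$.
\end{itemize}

Fix a character $\chi$ of the center of $M$ whose weight space $A_\chi$ is nonzero. It suffices to prove that $A_\chi$ is multiplicity-free. A monomial in the generators has a degree $k_e$ on each edge $e$. Orient the edges by $<$. Two monomials have the same central weight exactly when their degree vectors differ by an element of the cycle space of $\Gamma(\C)$. By Lemmas~\ref{lem:cycles} and~\ref{lem:cluster}, $\chi$ therefore determines
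\begin{itemize}
\item the degree $k_e$ of each long edge $e$, and
\item for each cluster $F$ and each vertex $x$ of $F$, the total degree $k_{F,x}$ of the edges of $F$ at $x$.
\end{itemize}
For the second item, note that the edges of $F$ at $x$ all point the same way.

\smallskip\noindent\emph{Step 2: the clusters.}
Let $F$ be a forward cluster, between the lines $q=c$ and $q=c+1$. Its spaces $N_e$ are spanned by matrix units $E_{ij}$ with $i$ in a low vertex and $j$ in a high vertex. These commute with one another and kill $v_{-p}$.

Let $R=\{i:q_i\in\{c,c+1\}\}$. Up to a twist, the $\mathfrak{gl}(\CC^R)$-module generated by $v_q$ is an exterior power of $\CC^R$, in which $v_q=\bigwedge_{q_j=c+1}e_j$. Hence
\begin{equation}\label{eq:match}
E_{i_1j_1}\cdots E_{i_kj_k}v\quad\text{may be identified with}\quad(e_{i_1}\wedge\cdots\wedge e_{i_k})\otimes(e_{j_1}^*\wedge\cdots\wedge e_{j_k}^*).
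\end{equation}
The same holds for a backward cluster, with the roles of $v_{-p}$ and $v_q$ exchanged.

By $(*)$, the monomials in the edges of $F$ with degrees $k_{F,x}$ therefore span in $A$ a quotient of the irreducible $M$-module $\bigotimes_x\bigwedge^{k_{F,x}}U_x^\pm$. Here $U_x^\pm$ is $U_x$ or $U_x^*$, according to the direction of $F$ at $x$. Multiplication in $A$ now gives an $M$-equivariant surjection
\begin{equation}\label{eq:T}
T:=\bigotimes_{e\text{ long}}\Sym^{k_e}N_e\ \otimes\ \bigotimes_F\bigotimes_{x\in F}{\textstyle\bigwedge^{k_{F,x}}}U_x^\pm\ \longrightarrow\ A_\chi.
\end{equation}

\smallskip\noindent\emph{Step 3: factoring $T$.}
The groups of the light vertices act on $T$ by characters. By Lemma~\ref{lem:pieces}, up to a character, $T$ is an external tensor product. It has one factor for each heavy vertex on no long edge, and one factor $T_P$ for each piece $P$. Write $S_\pi$ for the Schur functor.

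The factor of a heavy vertex on no long edge is a product of at most two exterior powers of $U_x^\pm$. It is multiplicity-free by Pieri's rule.

Let $P=\{xy\}$ have type (I), with $y$ light or a leaf. By the Cauchy formula, up to a character,
\[T_P=\bigoplus_{|\pi|=k_{xy}}\Big(S_\pi U_x^\pm\otimes{\textstyle\bigwedge^a}U_x^\pm\Big)\boxtimes S_\pi U_y^\pm\]
for some $a\ge0$, where the signs are independent. This is multiplicity-free by Pieri's rule.

Let $P=\{xy,xy'\}$ have type (III). Then, up to a character,
\[T_P=\bigoplus_{|\pi|=k_{xy},\ |\pi'|=k_{xy'}}\big(S_\pi U_x^\pm\otimes S_{\pi'}U_x^\pm\big)\boxtimes S_\pi U_y^\pm\boxtimes S_{\pi'}U_{y'}^\pm.\]
If $m_x=2$, this is multiplicity-free by the Clebsch--Gordan rule. If $y$ or $y'$ is light, then $\pi$ or $\pi'$ has at most one row, and Pieri's rule applies.

\smallskip\noindent\emph{Step 4: pieces of type \textup{(II)}.}
Let $P=\{xy\}$ with $x\prec y$ have type (II). Here $T_P$ may have multiplicity. We will find a submodule $Z_P\subseteq T_P$ such that $T_P/Z_P$ is multiplicity-free, and such that \eqref{eq:T} kills the product of $Z_P$ with the other factors of $T$.

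We treat the case where all edges at $x$ and $y$ are forward; the backward case is the same with $v_{-p}$ and $v_q$ exchanged. After a translation, $q_x=0$ and $q_y=2$. Let $F$ and $F'$ be the clusters meeting $x$ and $y$ respectively. They are distinct, and
\[T_P={\textstyle\bigwedge^a}U_x\otimes\Sym^kN_{xy}\otimes{\textstyle\bigwedge^b}U_y^*,\qquad a=k_{F,x},\quad k=k_{xy},\quad b=k_{F',y}.\]
Choose distinct indices $J=(j_1,\dots,j_a)$ belonging to neighbors of $x$ in $F$, and distinct indices $I=(i_1,\dots,i_b)$ belonging to neighbors of $y$ in $F'$. All these indices have $q=1$. The two lists are disjoint, since $J$ is high and $I$ is low. Define $\iota_{I,J}:T_P\to V_q$ by
\begin{equation}\label{eq:iota}
(u_1\wedge\cdots\wedge u_a)\otimes f\otimes(\xi_1\wedge\cdots\wedge\xi_b)\longmapsto\prod_{t=1}^a(u_t\otimes e_{j_t}^*)\cdot f\cdot\prod_{s=1}^b(e_{i_s}\otimes\xi_s)\ v_q.
\end{equation}
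All operators here map high coordinates to low ones, so they commute. They also kill $v_{-p}$. By \eqref{eq:match}, the map is well defined. It is equivariant for $GL(U_x)\times GL(U_y)$. Permutations of the indices with $q=1$ commute with this group and fix $v_q$ up to sign. So the kernel $Z_P$ of $\iota_{I,J}$ does not depend on $I$ and $J$.

Let $R$ consist of $I$, $J$ and the indices of $x$ and $y$. The image of $\iota_{I,J}$ lies in the irreducible $GL(\CC^R)$-module generated by $v_q$, whose extremal weight has entries in $\{0,1,2\}$. On this image each coordinate in $J$ has weight $0$, and each coordinate in $I$ has weight $2$. Apply Lemma~\ref{lem:twocol} to the Levi subgroup $GL(U_x)\times GL(U_y)\times GL_1^{a+b}$. It shows that $T_P/Z_P$ is multiplicity-free.

Now fix standard basis vectors in all tensor factors of \eqref{eq:T} other than the three that form $T_P$. In particular this fixes a set of $k_{F,z}$ indices in each vertex $z\ne x$ of $F$. Take a monomial of central weight $\chi$, and use its degrees on the edges of $F$ to match up these indices. Some list $J$ of $a$ indices is matched to $x$. The remaining indices are paired along edges of $F$, and give a monomial $\eta$. By \eqref{eq:match}, the element of the factor for $F$ having $u_1\wedge\cdots\wedge u_a$ at $x$ is represented by
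\[\pm\,\eta\prod_t(u_t\otimes e_{j_t}^*),\]
with a sign independent of the $u_t$. Do the same for $F'$, obtaining a list $I$.

Thus \eqref{eq:T} sends $\tau\in T_P$, tensored with the fixed vectors, to a multiple of the polynomial that is applied to $v_q$ in \eqref{eq:iota}. If $\tau\in Z_P$, that polynomial kills $v$, so it vanishes in $A$ by $(*)$. Hence $Z_P$ has the required properties.

\smallskip
It follows that $A_\chi$ is a quotient of the module obtained from $T$ by replacing $T_P$ with $T_P/Z_P$ for every piece of type (II). That module is an external tensor product of multiplicity-free modules, so $A_\chi$ is multiplicity-free.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}:}
(a)$\Rightarrow$(b) follows from Proposition~\ref{prop:minor} and Lemma~\ref{lem:four}. (b)$\Rightarrow$(c) is Proposition~\ref{prop:findminor}.

For (c)$\Rightarrow$(a), we induct on the number of long edges. The components of an admissible configuration are admissible. So by Lemma~\ref{lem:easy} we may assume that $\C$ is connected and not flat. If a heavy vertex is joined by long edges to a pair of twins, we conclude by Lemma~\ref{lem:twins}, the inductive hypothesis and Proposition~\ref{prop:minor}. Otherwise $\C$ is reduced, and Proposition~\ref{prop:reduced} applies.
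\qed

\section{Application to Demazure modules}\label{sec:dem}

Let $L=GL_{n_1}\times\cdots\times GL_{n_r}$, with $\mathfrak g=\fu^-\oplus\mathfrak l\oplus\fu$. Suppose $\alpha=w\lambda$ is weakly increasing on each block. Then $v_\alpha$ is a lowest weight vector for $L$, so $V_\lambda^w=U(\mathfrak l\oplus\fu)v_\alpha$.

\medskip\noindent\emph{Proof of Theorem~\ref{thm:demazure}:}
For $N\ge3$, let $\C_N=\{(Nb(i),\alpha_i)\}$ and $\mu_i=-Nb(i)$. Whether $\C_N$ is admissible does not depend on $N$, because Definition~\ref{def:adm} does not distinguish between differences of coordinates that are at least $3$.

The line $\CC v_\mu$ is stable under $\mathfrak l\oplus\fu$, and $V_\mu\otimes V_\lambda=U(\fu^-)(v_\mu\otimes V_\lambda)$. So there is a surjection of $L$-modules
\begin{equation}\label{eq:stable}
v_\mu\otimes V_\lambda\longrightarrow(V_\mu\otimes V_\lambda)/\fu^-(V_\mu\otimes V_\lambda).
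\end{equation}
Take $N$ so large that $\mu+\nu$ is dominant for every highest weight $\nu$ of $V_\lambda|_L$. By the Weyl character formula, $V_\mu\otimes V_\lambda$ is then the sum of the modules $V_{\mu+\nu}$, with the same multiplicities as the $\nu$ have in $V_\lambda|_L$. Comparing dimensions shows that \eqref{eq:stable} is an isomorphism.

We also have $K(\C_N)=U(\fu^-)(v_\mu\otimes V_\lambda^w)$. So the map
\[v_\mu\otimes V_\lambda^w\longrightarrow K(\C_N)/\fu^-K(\C_N)\]
is surjective, and it is injective because \eqref{eq:stable} is. Hence $V_\lambda^w$ is a multiplicity-free $L$-module if and only if $K(\C_N)$ is a multiplicity-free $G$-module. Now apply Theorem~\ref{thm:main}.
\qed

\medskip
Let $P$ be the parabolic subgroup stabilizing $\CC v_\lambda$. The Schubert variety $X_w\subseteq G/P$ is stable under $L$. The graph $\Gamma$ of $\C(w\lambda,L)$, with its multiplicities, depends only on $w$, $P$ and $L$.

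\begin{corollary}\label{cor:sph}
Suppose that distinct entries of $\lambda$ differ by at least $3$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X_w\subseteq G/P$ is $L$-spherical.
\item[(ii)] The single module $V_\lambda^w$ is a multiplicity-free $L$-module.
\item[(iii)] $\Gamma$ is a forest, every heavy vertex has at most two neighbors, no edge joins two heavy nonleaves, and no vertex of multiplicity at least $3$ has two heavy neighbors.
\end{enumerate}
\end{corollary}
\begin{proof}
There are no twins, and no edge is $2$-thin. By Lemma~\ref{lem:cycles}, admissibility is therefore equivalent to (iii). So (ii) and (iii) are equivalent, and they imply (ii) for every positive multiple of $\lambda$.

The variety $X_w$ is normal, and $(V_{k\lambda}^w)^*$ is the space of sections of the $k$th power of an ample line bundle on it. A normal projective $L$-variety is spherical if and only if all these spaces are multiplicity-free \cite{VK}. This gives the equivalence with (i).
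\end{proof}

A criterion for (i) was first given by J.~Min \cite{Min}, as a list of $23$ forbidden patterns. The constant $3$ in the corollary is optimal. Indeed, $V_{(2,2,2,0,0,0)}$ is multiplicity-free under $L=GL_2^3$ by Lemma~\ref{lem:twocol}. However, the Grassmannian $\mathrm{Gr}_3(\CC^6)$ has dimension $9$, while a Borel subgroup of $L$ acts through a group of dimension $8$.

If $\lambda$ is regular, no condition on its gaps is needed. All vertices are then light and no $4$-cycle is $1$-thin, so $V_\lambda^w$ is multiplicity-free exactly when $\Gamma$ is a forest. This recovers the theorem of \cite{Min} that one regular weight detects sphericality. Moreover, $\Gamma$ is then the inversion graph of $w_0(I)w$, where $w_0(I)$ is the longest element of the Weyl group of $L$. By Lemma~\ref{lem:cycles}, it is a forest exactly when $w_0(I)w$ avoids $321$ and $3412$. By B.~Tenner's theorem \cite{Tenner}, this means that $w_0(I)w$ is a product of distinct simple reflections, which is the criterion of \cite{GHY1,GHY2,CS}.

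\begin{thebibliography}{99}

\bibitem{Belkale} P.~Belkale, \emph{Invariant theory of $GL(n)$ and intersection theory of Grassmannians}, Int. Math. Res. Not. (2004), 3709--3721.

\bibitem{CS} M.~B.~Can and P.~Saha, \emph{Applications of homogeneous fiber bundles to the Schubert varieties}, Geom. Dedicata 217 (2023).

\bibitem{DW} H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.

\bibitem{FFL} E.~Feigin, G.~Fourier and P.~Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011), 71--89.

\bibitem{GHY1} Y.~Gao, R.~Hodges and A.~Yong, \emph{Classification of Levi-spherical Schubert varieties}, Selecta Math. (N.S.) 29 (2023).

\bibitem{GHY2} Y.~Gao, R.~Hodges and A.~Yong, \emph{Levi-spherical Schubert varieties}, Adv. Math. 439 (2024); arXiv:2305.00555.

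\bibitem{GRV} M.~Gupta, K.~N.~Raghavan and S.~Viswanath, \emph{Kostant--Kumar modules: presentation and multiplicities}, arXiv:2608.14098.

\bibitem{HL} R.~Hodges and V.~Lakshmibai, \emph{A classification of spherical Schubert varieties in the Grassmannian}, Proc. Indian Acad. Sci. Math. Sci. 132 (2022).

\bibitem{HY1} R.~Hodges and A.~Yong, \emph{Coxeter combinatorics and spherical Schubert geometry}, J. Lie Theory 32 (2022); arXiv:2007.09238.

\bibitem{HY2} R.~Hodges and A.~Yong, \emph{Multiplicity-free key polynomials}, Ann. Comb. 27 (2023); arXiv:2007.09229.

\bibitem{Howe} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur lectures (1992), Israel Math. Conf. Proc. 8 (1995), 1--182.

\bibitem{Kumar} S.~Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. 93 (1988), 117--130.

\bibitem{KRV} M.~S.~Kushwaha, K.~N.~Raghavan and S.~Viswanath, \emph{A study of Kostant--Kumar modules via Littelmann paths}, Adv. Math. 381 (2021); arXiv:1905.05302.

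\bibitem{MWZ} P.~Magyar, J.~Weyman and A.~Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. 141 (1999), 97--118.

\bibitem{Min} J.~Min, \emph{Spherical Schubert varieties in $GL_n/P$}, arXiv:2611.00321.

\bibitem{Stem1} J.~R.~Stembridge, \emph{Multiplicity-free products of Schur functions}, Ann. Comb. 5 (2001), 113--121.

\bibitem{Stem2} J.~R.~Stembridge, \emph{Multiplicity-free products and restrictions of Weyl characters}, Represent. Theory 7 (2003), 404--439.

\bibitem{Tenner} B.~E.~Tenner, \emph{Pattern avoidance and the Bruhat order}, J. Combin. Theory Ser. A 114 (2007), 888--905.

\bibitem{VK} \`E.~B.~Vinberg and B.~N.~Kimel'fel'd, \emph{Homogeneous domains on flag manifolds and spherical subgroups of semisimple Lie groups}, Funct. Anal. Appl. 12 (1978), 168--174.

\end{thebibliography}

\end{document}
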